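\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Span}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

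\begin{document}

\title{Chaos in stochastic 2d Galerkin-Navier-Stokes\\ from a single commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, without computer assistance, of the theorem of Bedrossian and Punshon-Smith that Galerkin truncations of the 2d Navier-Stokes equations with hypoelliptic additive noise have a positive top Lyapunov exponent at small viscosity. Like theirs, it uses the criterion of Bedrossian, Blumenthal and Punshon-Smith, which asks for H\"ormander's condition on the sphere bundle. We verify this condition from two observations: a) one triple commutator of the linearized nonlinearity, taken at a corner of the truncated lattice, is a matrix of rank one, and b) the graph of interacting modes is strongly connected. The proof covers every aspect ratio and every cutoff $N\geq 2$, in place of $N \geq 392$. It also covers $N=1$ when the torus is not square, and in the one remaining case the exponent is negative.
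\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

A weakly damped, randomly stirred fluid is expected to amplify small errors in its initial state exponentially fast. Proofs of this are rare, even after the fluid has been reduced to finitely many modes. The Galerkin truncations of the 2d Navier-Stokes equations are stochastic differential equations of the form
\begin{equation}\label{eq:SDE}
\dee w_t = X_0^\eps(w_t)\,\dee t + \sqrt{\eps}\sum_{i=1}^m X_i\,\dee W^i_t,
\qquad X_0^\eps(w) = B(w,w) - \eps Aw,
\end{equation}
on a finite dimensional Euclidean space $V$. The $X_i$, $i\geq 1$, are constant vectors, the $W^i$ are independent Brownian motions, $A$ is symmetric and positive definite, and $B$ is bilinear with
\begin{equation}\label{eq:Euler}
\langle w,B(w,w)\rangle = 0,\qquad \operatorname{div} B(w,w) = 0 .
\end{equation}
Let $\Phi^t_\omega$ be the stochastic flow. If \eqref{eq:SDE} has a unique stationary measure $\mu$, then the top Lyapunov exponent
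\[
\lambda_1(\eps) = \lim_{t\to\infty}\frac1t\log|D_w\Phi^t_\omega|
\]
exists and takes the same value for $\mu$-almost every $w$ and almost every $\omega$. The system is called \emph{chaotic} if this value is positive.

Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS} showed that $\lambda_1(\eps)/\eps\to\infty$ as $\eps \to 0$ if the process that tracks $w_t$ together with a tangent direction is uniformly hypoelliptic and uniquely ergodic. This leaves an algebraic problem for each model. For Navier-Stokes it was solved by Bedrossian and Punshon-Smith \cite{BPS}, for frequency cutoffs $N\geq 392$. They show that a diagonal subalgebra contains elements whose eigenvalue differences are as distinct as symmetry allows. This takes a combinatorial partition of the lattice and Gr\"obner basis computations for 34 polynomial systems, and one more such computation is needed to finish. Their algebraic results have since been applied to the untruncated equations by Punshon-Smith and Rosati \cite{PSR}. Hairer and Stacy \cite{HS} obtain asymptotics of a transverse exponent by different methods, for forcing that is not hypoelliptic.

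Here we solve the algebraic problem by hand, and it is the truncation that makes this easy. The matrices in question act by shifting Fourier modes. A commutator whose total shift is the diagonal of the square $[-N,N]^2$ can therefore have only one nonzero entry, the one joining two opposite corners. We write down such a commutator, with three factors. Conjugating it, and using that a product of nonzero polynomials is nonzero, gives the required spanning. The whole verification is Section \ref{sec:verify}.

\subsection{The 2d Galerkin-Navier-Stokes system}\label{sec:model}

We use the model of \cite{BPS}. For $r>0$, consider the vorticity equation
\[
\partial_t w + u\cdot\nabla w = \eps\Delta w + \sqrt{\eps}\,\dot W,\qquad u = \nabla^\perp(-\Delta)^{-1}w,
\]
on the torus $\T^2_r = [0,2\pi)\times[0,2\pi/r)$. Fix an integer $N\geq1$ and keep only the Fourier modes $e^{i(k_1x_1+rk_2x_2)}$ with $k$ in
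\[
\Lambda = \{k\in\Z^2\setminus\{0\} : |k_1|,|k_2|\leq N\}.
\]
Let $(e_k)_{k\in\Lambda}$ be the standard basis of $\C^\Lambda$, and set $e_k=0$ for $k\notin\Lambda$. The phase space is the real vector space
\[
V = \{w\in\C^\Lambda : w_{-k}=\overline{w_k}\},\qquad |w|^2=\sum_{k \in \Lambda}|w_k|^2 .
\]
It satisfies $\C^\Lambda = V\oplus iV$, and it is spanned by the real planes $V_k = V_{-k} = V\cap\Span_\C\{e_k,e_{-k}\}$. With $|k|_r^2=k_1^2+r^2k_2^2$, the dissipation and the complex bilinear nonlinearity are given by
\[
Ae_k=|k|_r^2e_k,\qquad B(e_j,e_k)=\tfrac12c_{j,k}\,e_{j+k},\qquad
c_{j,k}=r(j_2k_1-j_1k_2)\Big(\frac1{|k|_r^2}-\frac1{|j|_r^2}\Big).
\]
Both preserve $V$. The identities \eqref{eq:Euler} are the usual conservation of enstrophy and of phase space volume. We record that
\begin{gather}
c_{j,k}=c_{k,j}=-c_{-j,k}, \label{eq:sym}\\
c_{j,k}\neq0\iff j,k\text{ are not parallel and }|j|_r\neq|k|_r. \label{eq:nonzero}
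\end{gather}
In particular, $B$ is symmetric and $B(a,a)=0$ for every $a\in V_k$.

The noise acts on a set $\cK\subset\Lambda$ containing at most one point of each pair $\pm k$. The vectors $X_1,\dots,X_m$ in \eqref{eq:SDE} are $\alpha_k(e_k+e_{-k})$ and $i\beta_k(e_k-e_{-k})$ for $k\in\cK$, where $\alpha_k,\beta_k$ are nonzero real numbers. Thus they span $\sum_{k\in\cK}V_k$.

\subsection{Main results}

The hypothesis on the forcing is the same as in \cite{BPS}.

\begin{assumption}\label{ass}
The set $\cK$ is \emph{hypoelliptic}, meaning that $\Lambda=\bigcup_{n\geq0}\cZ^n$, where
\[
\cZ^0=\cK\cup(-\cK),\qquad
\cZ^n=\{j+k\in\Lambda : j\in\cZ^{n-1},\ k\in\cZ^0,\ c_{j,k}\neq0\}.
\]
\end{assumption}

\begin{theorem}\label{thm:main}
Let $N\geq1$ and $r>0$, with $(N,r)\neq(1,1)$. Under Assumption \ref{ass}, the Galerkin-Navier-Stokes system on $\T^2_r$ with cutoff $N$ satisfies
\[
\lim_{\eps\to0}\frac{\lambda_1(\eps)}{\eps}=\infty .
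\]
In particular, $\lambda_1(\eps)>0$ for all sufficiently small $\eps>0$.
\end{theorem}

The case $N\geq392$ is \cite[Theorem 1.1]{BPS}. We use no result of that paper.

The paper is organized as follows. Section \ref{sec:prelim} states the criterion of \cite{BBPS}, which is the analytic input both here and in \cite{BPS}. Section \ref{sec:reduce} reduces its hypotheses, by standard arguments, to the transitivity of a matrix Lie algebra (Proposition \ref{prop:reduce}). Section \ref{sec:verify} proves transitivity (Proposition \ref{prop:trans}), and with it Theorem \ref{thm:main}. The appendices are not needed for the theorem. Appendix \ref{app:sl} shows that the Lie algebra consists of all traceless matrices when $N\geq2$, which recovers the algebraic result of \cite{BPS}. Appendix \ref{app:11} shows that $\lambda_1(\eps)=-\eps$ when $(N,r)=(1,1)$.

\subsection{Remarks}

\begin{remark}
The role of rank one matrices is classical. By \'E.~Cartan's classification of the irreducible algebras of infinite type (see \cite{GQS,Wilson}), an irreducible complex matrix Lie algebra with an element of rank one contains the special linear algebra or a symplectic algebra, and so is transitive. Irreducibility alone is not enough; see the example in \cite[Section 2]{HS}. We do not use the classification, since transitivity follows directly from the few lines in Section \ref{sec:poly}. Corner entries and connectivity of a graph also appear in controllability criteria for bilinear systems \cite{JK,GB}. The new point here is the identity \eqref{eq:corner}, which brings these ideas to bear on the Euler nonlinearity.
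\end{remark}

\begin{remark}
The matrices $H^k$ and the use of complex Fourier coordinates are taken from \cite{BPS}. In Section \ref{sec:reduce}, the brackets that generate constant vector fields are those of E and Mattingly \cite{EM}. The scaling argument for the support is the saturation method of geometric control theory \cite{JK}, used for fluid models in \cite{Romito,AS,BBPS}.
\end{remark}

\begin{remark}
Our commutator lives on the boundary of $\Lambda$. Unlike the method of \cite{BPS}, the argument therefore says nothing about the untruncated lattice. As in \cite{BPS}, we have no estimate of how small $\eps$ must be in terms of $N$.
\end{remark}

\section{Preliminaries: the projective process and a criterion for chaos}\label{sec:prelim}

Let $\S$ be the unit sphere of $V$ and let $M=V\times\S$. A diffeomorphism $\phi$ of $V$ acts on $M$ by
\[
(w,v)\mapsto\Big(\phi(w),\frac{D\phi(w)v}{|D\phi(w)v|}\Big).
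\]
Correspondingly, a vector field $X$ on $V$ lifts to the vector field
\[
\widetilde X(w,v)=\big(X(w),\ DX(w)v-\langle v,DX(w)v\rangle v\big)
\]
on $M$. Lifting is linear and preserves the Lie bracket $[X,Y]=(DY)X-(DX)Y$, because it is the infinitesimal form of this action (see \cite{Bax,BBPS}). The action of $\Phi^t_\omega$ on $M$ defines the \emph{projective process}. It solves \eqref{eq:SDE} with each vector field replaced by its lift.

\begin{definition}\label{def:Hor}
Define finite families of vector fields on $V$, depending on $\eps$, by
\[
\mathscr X_0=\{X_1,\dots,X_m\},\qquad
\mathscr X_{n+1}=\mathscr X_n\cup\big\{[Y,Z] : Y\in\{X_0^\eps,X_1,\dots,X_m\},\ Z\in\mathscr X_n\big\}.
\]
The lifts satisfy the \emph{uniform parabolic H\"ormander condition} if there is an $n$ such that the following holds for each bounded open $U\subset M$. The fields $\widetilde Z$, $Z\in\mathscr X_n$, and each of their derivatives are bounded on $U$ uniformly in $\eps\in(0,1]$, and there is $c_U>0$ with
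\[
\sum_{Z\in\mathscr X_n}|\langle\widetilde Z(z),\xi\rangle|\geq c_U|\xi|
\qquad\text{for all }z\in U,\ \xi\in T_zM,\ \eps\in(0,1].
\]
\end{definition}

\begin{theorem}[Theorem C, \cite{BBPS}]\label{thm:BBPS}
Consider an equation \eqref{eq:SDE} with $A$ symmetric positive definite, and with $B(w,w)$ satisfying \eqref{eq:Euler} and not identically zero. Suppose that
\begin{itemize}
\item[(a)] the lifts satisfy the uniform parabolic H\"ormander condition;
\item[(b)] for each $\eps\in(0,1)$, the projective process has exactly one stationary probability measure, and this measure has a density.
\end{itemize}
Then $\lambda_1(\eps)$ is well defined and $\lambda_1(\eps)/\eps\to\infty$ as $\eps\to0$.
\end{theorem}

In \cite{BBPS} this is stated without the factor $\sqrt\eps$ in front of the noise. The remark preceding it there shows that the two normalizations differ by a rescaling that leaves $\lambda_1/\eps$ unchanged.

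\section{A sufficient condition in terms of matrices}\label{sec:reduce}

For $a\in\C^\Lambda$, let $H_a$ be the linear map $w\mapsto2B(a,w)$, and put $H^k=H_{e_k}$. Then
\begin{equation}\label{eq:H}
H^ke_j=c_{j,k}\,e_{j+k}\qquad(j,k\in\Lambda).
\end{equation}
Let $\fg$ be the real matrix Lie algebra generated by $\{H_a:a\in V\}$. It acts on $V$. Since $H_a$ is complex linear in $a$, the complexification $\fg_\C=\fg\oplus i\fg$ is the complex Lie algebra generated by $\{H^k:k\in\Lambda\}$.

\begin{proposition}\label{prop:reduce}
Suppose that Assumption \ref{ass} holds and that $\fg_\C v=\C^\Lambda$ for every nonzero $v\in V$. Then hypotheses (a) and (b) of Theorem \ref{thm:BBPS} hold.
\end{proposition}

We assume the hypotheses of the proposition for the rest of this section.

\subsection{Generating affine vector fields}

We identify vectors in $V$ with constant vector fields. Let $\fa$ be the Lie algebra of vector fields $w\mapsto b+Hw$ with $b\in V$ and $H\in\fg$. For $v\in\S$ we have $\fg v+i\fg v=V\oplus iV$, and hence $\fg v=V$. The lift of $b+Hw$ at $(w,v)$ is $(b+Hw,\ Hv-\langle v,Hv\rangle v)$. Choosing first $H$ and then $b$, we obtain
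\begin{equation}\label{eq:span}
\{\widetilde Y(z):Y\in\fa\}=T_zM\qquad\text{for every }z\in M.
\end{equation}
Both (a) and (b) will follow from \eqref{eq:span} and the next lemma.

\begin{lemma}\label{lem:affine}
Let $\eps\geq0$, and let $\fl$ be a real Lie algebra of vector fields on $V$ such that
\begin{itemize}
\item[(i)] $V_k\subset\fl$ for all $k\in\cK$;
\item[(ii)] if $k\in\Lambda$ and $V_k\subset\fl$, then $[a,X_0^\eps]\in\fl$ for all $a\in V_k$.
\end{itemize}
Then $\fa\subset\fl$. The number of brackets needed to obtain a basis of $\fa$ is bounded independently of $\eps$.
\end{lemma}

\begin{proof}
For $a,b\in V$,
\[
[a,X_0^\eps](w)=H_aw-\eps Aa,\qquad [b,[a,X_0^\eps]]=H_ab .
\]
Suppose that $V_j,V_k\subset\fl$, $j+k\in\Lambda$ and $c_{j,k}\neq0$. Then $\fl$ contains the vectors $H_ab$ with $a\in V_k$, $b\in V_j$. Their complex span contains $H^ke_j=c_{j,k}e_{j+k}$. The two components of $e_{j+k}$ in $V\oplus iV$ thus lie in their real span, which gives $V_{j+k}\subset\fl$. By Assumption \ref{ass} and induction, $V\subset\fl$.

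Now (ii) shows that $\fl$ contains the linear fields $H_aw=[a,X_0^\eps](w)+\eps Aa$ for all $a\in V$. The bracket of two linear fields is minus the matrix commutator, so $\fl$ contains $w\mapsto Hw$ for all $H\in\fg$. The same brackets were used for every $\eps$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:reduce}}

\begin{proof}[Proof of (a)]
By the Jacobi identity, the bracket of an element of $\mathscr X_n$ with an element of $\mathscr X_{n'}$ lies in $\Span\mathscr X_{n+n'+1}$. So Lemma \ref{lem:affine} applies to $\fl=\Span\bigcup_n\mathscr X_n$, and gives a single $n$ with $\fa\subset\Span\mathscr X_n$ for all $\eps\in[0,1]$. By \eqref{eq:span}, the lifts of $\mathscr X_n$ span $T_zM$ for all $(z,\eps)\in M\times[0,1]$. These lifts are smooth in $(z,\eps)$, so the bounds in Definition \ref{def:Hor} follow from the compactness of $\overline U\times[0,1]$.
\end{proof}

\begin{proof}[Proof of (b)]
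Fix $\eps\in(0,1)$. By \eqref{eq:Euler} and It\^o's formula, $\mathbf E|w_t|^2$ is bounded in $t$. Since $\S$ is compact, the Krylov-Bogoliubov argument gives a stationary measure on $M$. By (a) and H\"ormander's theorem \cite{Hormander}, every stationary measure has a smooth density.

We claim that the support $S$ of any stationary measure is all of $M$. Say that a vector field $X$ \emph{preserves} $S$ if the forward flow of $\widetilde X$ maps $S$ into itself. As $S$ is closed, this property passes to positive multiples, and to affine fields that are $C^1_{\mathrm{loc}}$ limits. Let $\fl$ be the set of affine fields $Y$ such that both $Y$ and $-Y$ preserve $S$. It is a Lie algebra, namely that of the closed group $\Gamma$ of invertible affine maps of $V$ that carry $S$ onto $S$. We check the hypotheses of Lemma \ref{lem:affine}.

The noise is additive, so the projective process depends continuously on its initial point and on the driving path. Wiener measure charges every uniform neighborhood of a linear path on $[0,t]$. Hence $X_0^\eps+a$ preserves $S$ for each $a\in\sum_{k\in\cK}V_k$, and therefore so does $R^{-1}X_0^\eps\pm a$ for $R>0$. Letting $R\to\infty$ gives (i).

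Next suppose that $V_k\subset\fl$ and $a\in V_k$. Translations by multiples of $a$ belong to $\Gamma$. Conjugating the flow of $X_0^\eps$ by them, and using $B(a,a)=0$, we see that
\[
R^{-1}X_0^\eps(\,\cdot\pm Ra)=R^{-1}X_0^\eps\pm[a,X_0^\eps]
\]
preserves $S$. Letting $R\to\infty$ gives (ii).

Thus $\fa\subset\fl$, and by \eqref{eq:span} every orbit of $\Gamma$ in $M$ is open. Since $M$ is connected there is only one orbit, and $S=M$.

If there were two stationary probability measures, the positive and negative parts of their difference would be nonzero, stationary and mutually singular. This is impossible for measures with continuous densities and full support.
\end{proof}

\section{Verifying transitivity}\label{sec:verify}

Throughout this section $(N,r)\neq(1,1)$. It remains to prove the following statement, which involves neither the forcing nor the viscosity.

\begin{proposition}\label{prop:trans}
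For every nonzero $v\in\C^\Lambda$ we have $\fg_\C v=\C^\Lambda$.
\end{proposition}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
By Proposition \ref{prop:trans} the symmetric form $B$ is nonzero, so $B(w,w)$ does not vanish identically on $V$. Propositions \ref{prop:trans} and \ref{prop:reduce} give the other hypotheses of Theorem \ref{thm:BBPS}.
\end{proof}

\subsection{A commutator of rank one}

Let $E^{\ell,j}$ be the elementary matrix that sends $e_j$ to $e_\ell$ and the other basis vectors to zero. We use the triad
\[
p=(N,N),\qquad q=(N,N-1),\qquad d=(0,1),\qquad\text{for which } p=q+d .
\]

\begin{lemma}\label{lem:corner}
We have
\begin{equation}\label{eq:corner}
[H^d,[H^p,H^q]]=2\,c_{p,q}\,c_{p,d}\,c_{q,d}\;E^{p,-p},
\end{equation}
and the coefficient is nonzero. In particular, $E^{p,-p}\in\fg_\C$.
\end{lemma}

\begin{proof}
The left side is
\[
H^dH^pH^q-H^dH^qH^p-H^pH^qH^d+H^qH^pH^d .
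\]
By \eqref{eq:H}, each product sends $e_j$ to a multiple of $e_{j+2p}$. The only $j\in\Lambda$ with $j+2p\in\Lambda$ is $j=-p$, so it suffices to evaluate on $e_{-p}$. The second and third products give zero, because they pass through the origin: $-p+p=0$ and $-p+d+q=0$. The first and fourth follow the paths
\[
-p\to-d\to q\to p\qquad\text{and}\qquad -p\to-q\to d\to p,
\]
with coefficients $c_{-p,q}\,c_{-d,p}\,c_{q,d}$ and $c_{-p,d}\,c_{-q,p}\,c_{d,q}$. By \eqref{eq:sym}, both equal $c_{p,q}\,c_{p,d}\,c_{q,d}$.

No two of $p,q,d$ are parallel, and $p$ is strictly longer than $q$ and $d$. Finally, $|q|_r^2=N^2+r^2(N-1)^2$ equals $|d|_r^2=r^2$ only when $N=r=1$. So the coefficient is nonzero by \eqref{eq:nonzero}.
\end{proof}

\subsection{The interaction graph}

Draw an arrow $j\to j+k$ whenever $j,k,j+k\in\Lambda$ and $c_{j,k}\neq0$.

\begin{lemma}\label{lem:graph}
There is a directed path from any point of $\Lambda$ to any other.
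\end{lemma}

\begin{proof}
Suppose that $j$ is off the axes, and let $k$ be $(\pm1,0)$ or $(0,\pm1)$. Then $j$ and $k$ are not parallel and $|j|_r^2\geq1+r^2>|k|_r^2$. So every unit step from $j$ that stays in $\Lambda$ is an arrow. Hence from any point of an open quadrant we can reach every point of $\Lambda$ in the closure of that quadrant.

It remains to see that a point on an axis has arrows into both neighboring open quadrants. For $j=(j_1,0)$, choose $h\in\{1,2\}$ with $h\leq N$ and $rh\neq|j_1|$. This is possible if $N\geq2$, and also if $N=1$, since then $r\neq1$. By \eqref{eq:nonzero} we have $j\to(j_1,\pm h)$. In the same way $(0,j_2)\to(\pm h,j_2)$, with $h\neq r|j_2|$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:trans}}\label{sec:poly}

\begin{proof}
Suppose that $v\neq0$ and that a nonzero linear functional $\eta$ vanishes on $\fg_\C v$. Choose $\ell,j\in\Lambda$ with $\eta(e_\ell)\neq0$ and $v_j\neq0$. Lemma \ref{lem:graph} gives a path from $p$ to $\ell$ and a path from $j$ to $-p$. Multiplying the matrices $H^k$ along these paths gives two products, possibly empty, with
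\begin{equation}\label{eq:words}
\eta\big(H^{k_1}\cdots H^{k_n}e_p\big)\neq0,\qquad
\big(H^{k_{n'}}\cdots H^{k_{n+1}}v\big)_{-p}\neq0 .
\end{equation}
For the second one, note that the product shifts all indices by $-p-j$, so only $v_j$ contributes to the coordinate $-p$.

For $t\in\C^{n'}$, put
\[
g(t)=e^{t_1H^{k_1}}\cdots e^{t_{n'}H^{k_{n'}}},\qquad
P(t)=\eta\big(g(t)e_p\big),\qquad Q(t)=\big(g(t)^{-1}v\big)_{-p}.
\]
Each $H^k$ is nilpotent, so $P$ and $Q$ are polynomials. Neither is zero: up to sign, the two numbers in \eqref{eq:words} are the coefficient of $t_1\cdots t_n$ in $P$ and the coefficient of $t_{n+1}\cdots t_{n'}$ in $Q$.

On the other hand, conjugation by $e^{\tau H^k}$ is the map $e^{\tau\ad H^k}$, which preserves $\fg_\C$. By Lemma \ref{lem:corner}, $g(t)E^{p,-p}g(t)^{-1}\in\fg_\C$. Therefore
\[
P(t)Q(t)=\eta\big(g(t)E^{p,-p}g(t)^{-1}v\big)=0\qquad\text{for all }t,
\]
which is a contradiction.
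\end{proof}

\appendix

\section{Identifying the Lie algebra}\label{app:sl}

In \cite{BPS}, chaos is deduced from the fact that the $H^k$ generate all traceless matrices when $N\geq392$. This stronger property takes only a few more brackets. As in \cite{BPS}, we isolate matrix entries by the adjoint action of a diagonal matrix, but now an explicit one with three nonzero entries is enough.

\begin{theorem}
If $N\geq2$ and $r>0$, then $\fg_\C=\mathfrak{sl}(\C^\Lambda)$. Equivalently, $\fg=\mathfrak{sl}(V)$. Equivalently, the real matrices $H^k$ generate $\mathfrak{sl}(\R^\Lambda)$ over $\R$.
\end{theorem}

\begin{proof}
The $H^k$ are traceless, and the two real algebras both have complexification $\fg_\C$. So the three statements are equivalent, and it suffices to show $\fg_\C\supset\mathfrak{sl}(\C^\Lambda)$.

By \eqref{eq:sym}, conjugation by the involution $e_j\mapsto e_{-j}$ exchanges $H^k$ and $H^{-k}$. Hence $E^{\ell,j}\in\fg_\C$ implies $E^{-\ell,-j}\in\fg_\C$. By Lemma \ref{lem:corner}, $\fg_\C$ contains
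\[
D=[E^{p,-p},E^{-p,p}]=E^{p,p}-E^{-p,-p}.
\]
Let $s=p-2d=(N,N-2)$. Both $H^{-d}$ and $H^{-2d}$ vanish in row $p$ and in column $-p$. It follows that
\begin{align*}
[H^{-2d},D]&=H^{-2d}E^{p,p}+E^{-p,-p}H^{-2d}=-c_{p,2d}E^{s,p}+c_{s,2d}E^{-p,-s},\\
[H^{-d},[H^{-d},D]]&=(H^{-d})^2E^{p,p}-E^{-p,-p}(H^{-d})^2=c_{q,d}\big(c_{p,d}E^{s,p}-c_{s,d}E^{-p,-s}\big).
\end{align*}
These two matrices are linearly independent, since $c_{q,d}\neq0$ and
\[
c_{p,d}\,c_{s,2d}-c_{s,d}\,c_{p,2d}
=2r^2N^2\Big(\frac1{|d|_r^2}-\frac1{|2d|_r^2}\Big)\Big(\frac1{|p|_r^2}-\frac1{|s|_r^2}\Big)\neq0 .
\]
So $\fg_\C$ contains $E^{s,p}$ and $E^{-p,-s}$, hence also $E^{p,s}$ and
\[
D'=D+[E^{p,s},E^{s,p}]=2E^{p,p}-E^{-p,-p}-E^{s,s}.
\]

Every elementary matrix is an eigenvector of $\ad D'$. For $j\neq p$, the eigenvalue is $-2$ or $-3$ on $E^{j,p}$, and $2$ or $3$ on $E^{p,j}$. On all other elementary matrices it is $-1$, $0$ or $1$. The spectral projections of $\ad D'$ are polynomials in $\ad D'$, so they preserve $\fg_\C$. Thus for every $X\in\fg_\C$,
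\[
\sum_{j\neq p}X_{j,p}E^{j,p}\in\fg_\C\qquad\text{and}\qquad\sum_{j\neq p}X_{p,j}E^{p,j}\in\fg_\C .
\]
By Proposition \ref{prop:trans} with $v=e_p$, column $p$ of $X$ can be chosen arbitrarily. So can row $p$: otherwise some $v\neq0$ would satisfy $(Xv)_p=0$ for all $X\in\fg_\C$, contrary to the same proposition. Hence $\fg_\C$ contains $E^{j,p}$ and $E^{p,j}$ for all $j\neq p$, and these generate $\mathfrak{sl}(\C^\Lambda)$.
\end{proof}

\section{The exceptional truncation}\label{app:11}

\begin{proposition}
If $N=r=1$, then $\lambda_1(\eps)=-\eps$ for every $\eps>0$ and every $\cK$.
\end{proposition}

\begin{proof}
Write $w=(x,y)$, where $x$ collects the four modes on the axes and $y$ the four corners. A corner is a sum of two points of $\Lambda$ only if both lie on the axes, and then $c_{j,k}=0$. A point on an axis is such a sum only if one summand is a corner and the other lies on an axis. So the drift is
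\[
\big(L(y)x-\eps x,\ -2\eps y\big),
\]
where $L(y)$ is linear in $y$, and is skew-symmetric by \eqref{eq:Euler}. The linearized equation gives $\delta y_t=e^{-2\eps t}\delta y_0$ and
\[
\frac{\dee}{\dee t}\delta x_t=(L(y_t)-\eps)\delta x_t+L(\delta y_t)x_t .
\]
By Duhamel's formula,
\[
|\delta x_t|\leq e^{-\eps t}\Big(|\delta x_0|+C|\delta y_0|\int_0^\infty e^{-\eps\tau}|x_\tau|\,\dee\tau\Big),
\]
with equality when $\delta y_0=0$. The integral is almost surely finite because $\mathbf E|x_\tau|$ is bounded. Hence $t^{-1}\log|D_w\Phi^t_\omega|\to-\eps$ almost surely, for every initial condition $w$.
\end{proof}

\end{document}
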